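\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\calclayout

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dBM}{d_{\rm BM}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{helly}{Helly's theorem}
\newcommand{\restatename}{}
\newtheorem*{restateinner}{\restatename}
\newenvironment{restate}[1]
  {\renewcommand{\restatename}{Theorem~\ref{#1}}\begin{restateinner}[restatement]}
  {\end{restateinner}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of the Minkowski measure]{A short proof of the stability of the Minkowski measure of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

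\begin{abstract}
The Minkowski measure $m^*(L)$ of a convex body $L\subset\R^n$ is the least size of a homothet of $L$ that covers $-L$. Bakaev and Yehudayoff proved that $m^*(L)\ge n-\eps$ with $0\le\eps<1$ forces the Banach--Mazur distance from $L$ to a simplex to be at most $\frac1{1-\eps}$. We give the following new proofs.

(1) We derive their theorem from Helly's theorem and a one-line identity.

(2) We prove the inequality behind their argument in a few lines, with no Kadets-type theorem. Half a page more gives the sharper bound $1+\eps+\frac{\eps^2}{2(1-\eps)}$ of Brandenberg, Gonz\'alez Merino and Grundbacher.

(3) We give short proofs of their other three main results: the description of $m^*$ by simplices, the characterization of simplices by outer additivity, and the bound for polytopes of small depth.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Measures of symmetry}
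A convex body is a compact convex subset of $\R^n$ with non-empty interior. All compact sets below are non-empty, and all simplices are full-dimensional. A homothet of $K$ of size $\lambda\ge0$ is a translate of $\lambda K$. We write $\lambda_K(L)$ for the least size of a homothet of $K$ that covers $L$, and $\mu_K(L)$ for the greatest size of a homothet of $K$ that fits in $L$.

\begin{defn}
The \emph{Minkowski measure} of a convex body $L$ is
\[
m^*(L):=\lambda_L(-L)=\min\{m\ge0:\ c-L\subseteq mL\ \text{ for some } c\in\R^n\}.
\]
\end{defn}

This agrees with the usual definition in terms of a center $o$. Indeed, with $c=(1+m)o$ the inclusion reads $-(L-o)\subseteq m(L-o)$, and it forces $o$ to be an interior point of $L$. Classically, $1\le m^*(L)\le n$, and only simplices attain the value $n$; see \cite{Gru63,Tot15}.

\subsection{The simplex-based measure}
For a simplex $\Delta$ and a convex body $L$, Bakaev and Yehudayoff \cite{BY26} consider the two ratios
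\[
\rho_\Delta(L):=\frac{\lambda_{-\Delta}(L)}{\lambda_\Delta(L)}
\qquad\text{and}\qquad
d_\Delta(L):=\frac{\lambda_\Delta(L)}{\mu_\Delta(L)}.
\]
The first is their \emph{simplex-based measure}. It makes sense for every compact convex set other than a point, and is set to $0$ for points. The second gives the Banach--Mazur distance to the simplex: $\dBM(L,\Delta)$ is the infimum of $d_T(L)$ over all simplices $T$.

\subsection{Results}
The theorems below are known. Our contribution is their proofs.

\subsubsection*{Stability of the Minkowski measure (Section~\ref{sec:stability})}
How close to a simplex must $L$ be when $m^*(L)\ge n-\eps$? After estimates of B\"or\"oczky \cite{Bor05} and Guo \cite{Guo05}, Schneider \cite{Sch09} bounded the distance by $1+\frac{(n+1)\eps}{1-n\eps}$ for $\eps<\frac1n$. Our main subject is the following dimension-free bound.

\begin{theorem}[\cite{BY26}]\label{thm:stability}
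Every convex body $L\subset\R^n$ satisfies
\[
m^*(L)\le n-1+\frac1{\dBM(L,\Delta)}.
\]
In particular, $m^*(L)\ge n-\eps$ with $0\le\eps<1$ implies $\dBM(L,\Delta)\le\frac1{1-\eps}$.
\end{theorem}

We know of two earlier proofs. The one in \cite{BY26} goes through Theorems~\ref{thm:equivalence} and~\ref{thm:comparison} below. It passes to a smooth, strictly convex body, analyzes the contact directions of a largest inscribed homothet of $\Delta$, builds an inductive covering of $\R^n$, and applies a Kadets-type theorem of Akopyan and Karasev \cite{AK12}. The other is due to Brandenberg, Gonz\'alez Merino and Grundbacher \cite{BGG26}, and yields the sharper Theorem~\ref{thm:sharper}. It starts from structure theorems of Klee \cite{Kle53} and B\"or\"oczky \cite{Bor05}, and a series of technical lemmas then encloses $L$ in a set built from $(n+1)^2$ points.

Our proof takes three short paragraphs and uses nothing from the later sections. It opens by reducing to $n+1$ points of $L$ with Helly's theorem. This step is classical: it gives the bound $m^*(L)\le n$ and is the starting point of \cite{Sch09}; see also \cite{Kla10}. The new step is identity~\eqref{eq:identity}, which solves the $(n+1)$-point problem explicitly.

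\subsubsection*{Describing the Minkowski measure by simplices (Section~\ref{sec:equivalence})}
In the next statement, a lower-dimensional set is regarded as a convex body in its affine hull.

\begin{theorem}[\cite{BY26}]\label{thm:equivalence}
For a compact convex set $K$ with more than one point, $m^*(K)$ is the supremum of $\rho_\Delta(K)$ over all simplices $\Delta$.
\end{theorem}

We read this off a known duality formula for $\lambda_K$, which we prove in Section~\ref{sec:basic}.

\subsubsection*{Comparing the two ratios (Section~\ref{sec:comparison})}
The Kadets-type theorem enters \cite{BY26} through the upper bound in the following statement.

\begin{theorem}[\cite{BY26}]\label{thm:comparison}
All simplices $\Delta$ and convex bodies $L$ in $\R^n$ satisfy
\[
\frac n{d_\Delta(L)}\le\rho_\Delta(L)\le n-1+\frac1{d_\Delta(L)}.
\]
\end{theorem}

We prove it by writing down a large homothet of $\Delta$ inside $L$. The same setup leads quickly to the best stability bound known to us.

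\begin{theorem}[\cite{BGG26}]\label{thm:sharper}
Let $0\le\eps<1$. A convex body $L\subset\R^n$ with $m^*(L)\ge n-\eps$ satisfies
\[
\dBM(L,\Delta)\le1+\eps+\frac{\eps^2}{2(1-\eps)}.
\]
\end{theorem}

\subsubsection*{Outer additivity (Section~\ref{sec:additivity})}
Call a convex body $K$ \emph{outer additive} when $\lambda_K(L_1+L_2)=\lambda_K(L_1)+\lambda_K(L_2)$ for all compact convex $L_1,L_2$.

\begin{theorem}[\cite{BBY25,BY26}]\label{thm:additivity}
The outer additive convex bodies are exactly the simplices.
\end{theorem}

The original proof studies segments on the boundary of $K$ and uses induction on the dimension. We use the duality formula and compactness instead.

\subsubsection*{Depth complexity (Section~\ref{sec:depth})}
Let $\cP_{n,0}$ consist of the one-point subsets of $\R^n$. Let $\cP_{n,d}$ consist of the finite Minkowski sums of sets $\conv(K\cup L)$ with $K,L\in\cP_{n,d-1}$.

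\begin{theorem}[\cite{BY26}]\label{thm:depth}
If $P\in\cP_{n,d}$ is not a point, then $m^*(P)\le2^d-1$, and $\rho_\Delta(P)\le2^d-1$ for every simplex $\Delta\subset\R^n$. Both bounds are attained when $2\le2^d\le n+1$.
\end{theorem}

Here we follow the induction of \cite{BY26}. We run it on inclusions, which makes Theorem~\ref{thm:equivalence} unnecessary.

\section{Stability of the Minkowski measure}\label{sec:stability}

The only tool is the following classical result; see \cite{DGK63}.

\begin{helly}
Consider a family of convex sets in $\R^n$ that is finite or has only compact members. If every $n+1$ members, not necessarily distinct, have a common point, then the whole family has a common point.
\end{helly}

\begin{restate}{thm:stability}
Every convex body $L\subset\R^n$ satisfies
\[
m^*(L)\le n-1+\frac1{\dBM(L,\Delta)}.
\]
In particular, $m^*(L)\ge n-\eps$ with $0\le\eps<1$ implies $\dBM(L,\Delta)\le\frac1{1-\eps}$.
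\end{restate}

\begin{proof}
Translate $L$ so that $0\in L$, and put $m:=n-1+1/\dBM(L,\Delta)$. We need a point $c$ with $c-L\subseteq mL$, that is, a common point of the sets $p+mL$ for $p\in L$. By Helly's theorem, it suffices to find $c$ for any $n+1$ points $p_0,\dots,p_n\in L$. We may assume that they span a simplex $T$, because such tuples are dense in $L^{n+1}$ and the corresponding points $c$ stay in the compact set $(1+m)L$.

Move each facet hyperplane of $T$ outwards until it supports $L$; see Figure~\ref{fig:proof}. This produces a simplex $S$ with
\[
T=t+\mu S\subseteq L\subseteq S
\]
for some $t\in\R^n$ and $\mu>0$. By the definition of the distance, $\mu\le1/\dBM(L,\Delta)$. Set
\[
c:=p_0+\dots+p_n-t.
\]

Fix $i$. Every facet of $S$ meets $L$, so there is $q\in L$ for which $t+\mu q$ lies in the facet of $T$ opposite to $p_i$. Write $t+\mu q=\sum_{j\ne i}\theta_jp_j$ as a convex combination. Then
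\begin{equation}\label{eq:identity}
c-p_i=\mu q+\sum_{j\ne i}(1-\theta_j)\,p_j .
\end{equation}
The right-hand side combines points of $L$ with nonnegative coefficients whose sum is $\mu+n-1\le m$. As $L$ is convex and contains $0$, we get $c\in p_i+mL$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,line join=round]
\draw[thick] (-3,0)--(3,0)--(0,5.196)--cycle;
\filldraw[fill=gray!30] (0.8,0)--(1.8,0.7)--(1.5,2.598)--(0,3.818)--(-1.9,1.905)--(-1.8,0.7)--cycle;
\draw[thick] (-1.8,0.7)--(1.8,0.7)--(0,3.818)--cycle;
\fill (0,3.818) circle (2pt) node[above] {$p_0$};
\fill (-1.8,0.7) circle (2pt) node[below left] {$p_1$};
\fill (1.8,0.7) circle (2pt) node[below right] {$p_2$};
\fill (0.8,0) circle (2pt) node[below] {$q$};
\fill (0.48,0.7) circle (2pt) node[above] {$t+\mu q$};
\node at (0,2.1) {$T$};
\node at (-1.45,1.85) {$L$};
\node at (1.2,4.1) {$S$};
\end{tikzpicture}
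\caption{The proof of Theorem~\ref{thm:stability} for $n=2$ and $i=0$.}
\label{fig:proof}
\end{figure}

\section{Basic properties}\label{sec:basic}

The proof of the main theorem is complete. For the remaining results we need two standard formulas for $\lambda$. We write $h_L(u):=\max_{x\in L}\ip ux$ for the support function.

\subsection{A formula for simplices}
Let $y_0,\dots,y_n$ be the barycentric coordinates of a simplex $\Delta$, viewed as affine functions on $\R^n$. The homothets of $\Delta$ are the non-empty sets $\{y_i\ge t_i\ \forall i\}$, of size $1-\sum_it_i$. The homothets of $-\Delta$ are the non-empty sets $\{y_i\le t_i\ \forall i\}$, of size $\sum_it_i-1$. So for every compact convex $L$,
\begin{equation}\label{eq:bary}
\lambda_\Delta(L)=1-\sum_i\min_Ly_i
\qquad\text{and}\qquad
\lambda_{-\Delta}(L)=\sum_i\max_Ly_i-1.
\end{equation}
Translate $\Delta$ so that its barycenter is $0$. Then $y_i(x)=\frac1{n+1}-\ip{v_i}x$, where $v_0,\dots,v_n$ span $\R^n$ and sum to zero, and every such tuple comes from a simplex. In these terms \eqref{eq:bary} becomes the formula used in \cite{BY26}:
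\begin{equation}\label{eq:normals}
\lambda_{\pm\Delta}(L)=\sum_ih_L(\pm v_i).
\end{equation}

\subsection{A duality formula}
The next lemma is a form of Lutwak's containment theorem \cite{Lut98}; compare \cite{BK13}. For a convex body $K$ with $0$ in its interior, define the compact set
\[
V_K:=\Bigl\{(v_0,\dots,v_n)\in(\R^n)^{n+1}:\ \sum_iv_i=0,\ \sum_ih_K(v_i)=1\Bigr\}.
\]

\begin{lemma}\label{lem:duality}
For every compact convex $L\subset\R^n$,
\[
\lambda_K(L)=\max_{v\in V_K}\sum_ih_L(v_i).
\]
\end{lemma}

\begin{proof}
For $\lambda\ge0$, the inclusion $L\subseteq x+\lambda K$ is equivalent to the system
\begin{equation}\label{eq:system}
\ip ux\ge h_L(u)-\lambda h_K(u)\qquad\forall u\in\R^n.
\end{equation}
Summing over $u=v_0,\dots,v_n$ shows that $\lambda_K(L)$ is at least the maximum.

Now let $\lambda$ be the maximum. It is nonnegative, since $\sum_ih_L(v_i)\ge\sum_i\ip{v_i}p=0$ for $p\in L$. Suppose the inequalities for some $u_0,\dots,u_n$ have no common solution $x$. By Farkas' lemma, there are $t_i\ge0$ such that the vectors $v_i=t_iu_i$ sum to zero and $\sum_ih_L(v_i)>\lambda\sum_ih_K(v_i)$. After rescaling $v$, this contradicts the choice of $\lambda$. By Helly's theorem, then, every finite subsystem of \eqref{eq:system} is solvable. The inequalities for the coordinate vectors and their negatives confine $x$ to a box, so by compactness the whole system is solvable.
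\end{proof}

\section{Describing the Minkowski measure by simplices}\label{sec:equivalence}

\begin{restate}{thm:equivalence}
For a compact convex set $K$ with more than one point, $m^*(K)$ is the supremum of $\rho_\Delta(K)$ over all simplices $\Delta$.
\end{restate}

\begin{proof}
Working in the affine hull of $K$, we may assume that $K$ is a convex body in $\R^n$ with $0$ in its interior. Lemma~\ref{lem:duality} with $L=-K$ gives
\[
m^*(K)=\max\ \frac{\sum_ih_K(-v_i)}{\sum_ih_K(v_i)},
\]
where the maximum is over all nonzero tuples $v$ with sum zero. The ratio is continuous in $v$, and the tuples that span $\R^n$ are dense. By \eqref{eq:normals}, its values on these tuples are exactly the numbers $\rho_\Delta(K)$.
\end{proof}

\section{Comparing the two ratios}\label{sec:comparison}

\begin{restate}{thm:comparison}
All simplices $\Delta$ and convex bodies $L$ in $\R^n$ satisfy
\[
\frac n{d_\Delta(L)}\le\rho_\Delta(L)\le n-1+\frac1{d_\Delta(L)}.
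\]
\end{restate}

\subsection{A lower bound}
We argue as in \cite{BY26}. By \eqref{eq:bary}, $\lambda_{-\Delta}(\Delta)=n$. Since $L$ contains a translate of $\mu_\Delta(L)\Delta$, we have $\lambda_{-\Delta}(L)\ge n\mu_\Delta(L)$. Dividing by $\lambda_\Delta(L)$ gives the lower bound.

\subsection{An upper bound}\label{sec:upper}
Neither ratio changes when $\Delta$ is translated or dilated. So assume that $L\subseteq\Delta$ and $\lambda_\Delta(L)=1$. Let $e_0,\dots,e_n$ be the vertices of $\Delta$, and let $y_0,\dots,y_n$ be its barycentric coordinates. Choose $p_j\in L$ maximizing $y_j$, and put
\[
\beta_j:=1-y_j(p_j)\in[0,1]
\qquad\text{and}\qquad
\eps:=\sum_j\beta_j.
\]
Then $\rho_\Delta(L)=n-\eps$ by \eqref{eq:bary}, and $p_j=(1-\beta_j)e_j+\beta_jq_j$ for some $q_j\in\Delta$. The upper bound says that $\mu_\Delta(L)\ge1-\eps$. This is trivial for $\eps\ge1$, and otherwise it follows from the next lemma.

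\begin{lemma}\label{lem:homothet}
If $\eps<1$, then $(1-\eps)\Delta+\sum_k\beta_kq_k\subseteq\conv\{p_0,\dots,p_n\}$.
\end{lemma}

\begin{proof}
Let $z=(1-\eps)x+\sum_k\beta_kq_k$ with $x\in\Delta$. Given a linear functional $f$, choose a vertex $e_j$ that maximizes $f$ on $\Delta$. Bounding $f(x)$ and all $f(q_k)$ with $k\ne j$ by $f(e_j)$, we get
\[
f(z)\le(1-\beta_j)f(e_j)+\beta_jf(q_j)=f(p_j).
\]
So no hyperplane strictly separates $z$ from $\conv\{p_0,\dots,p_n\}$.
\end{proof}

\subsection{A sharper stability bound}
As in \cite{BGG26}, we now compare $L$ with an inscribed simplex of contact points. The difference is that we control $L$ through the linear inequalities $0\le y_i\le1-\beta_i$ alone.

\begin{restate}{thm:sharper}
Let $0\le\eps<1$. A convex body $L\subset\R^n$ with $m^*(L)\ge n-\eps$ satisfies
\[
\dBM(L,\Delta)\le1+\eps+\frac{\eps^2}{2(1-\eps)}.
\]
\end{restate}

\begin{proof}
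The bound is continuous and increasing in $\eps$. By Theorem~\ref{thm:equivalence}, it therefore suffices to prove it when $\rho_\Delta(L)=n-\eps$ for some simplex $\Delta$. We keep the notation of Section~\ref{sec:upper}. By Lemma~\ref{lem:homothet}, $T:=\conv\{p_0,\dots,p_n\}\subseteq L$ is a simplex. Let $x_0,\dots,x_n$ be its barycentric coordinates, and let $[-b_k,1+a_k]$ be the range of $x_k$ on $L$, so that $a_k,b_k\ge0$. By \eqref{eq:bary},
\[
\dBM(L,\Delta)\le\lambda_T(L)=1+\sum_kb_k.
\]

Put $r_{ik}:=y_i(p_k)\ge0$. Then $\sum_{i\ne k}r_{ik}=\beta_k$, and on $L$ we have
\[
0\le y_i=(1-\beta_i)x_i+\sum_{k\ne i}r_{ik}x_k\le1-\beta_i.
\]
At the points of $L$ where $x_i$ is smallest and largest, this gives
\begin{equation}\label{eq:ranges}
(1-\beta_i)b_i\le\sum_{k\ne i}r_{ik}(1+a_k)
\qquad\text{and}\qquad
(1-\beta_i)a_i\le\sum_{k\ne i}r_{ik}b_k.
\end{equation}
Let $w_k:=a_k+b_k$ and $W:=\sum_k\beta_kw_k$. Summing the first inequality over $i$ yields
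\[
\sum_kb_k\le\eps+W.
\]

To bound $W$, let $\gamma_k:=\max_{i\ne k}\beta_i$, so that $\beta_k+\gamma_k\le\eps$. Add the two inequalities in \eqref{eq:ranges}, multiply by $\beta_i$, and sum over $i$:
\[
W\le\sum_k\beta_k^2w_k+\sum_k\beta_k\gamma_k(1+w_k)\le\eps W+\sum_k\beta_k\gamma_k.
\]
Say $\beta_0$ is the largest of the $\beta_k$. Then $\gamma_0\le\eps-\beta_0$ and $\gamma_k=\beta_0$ for $k\ne0$. So the last sum is at most $2\beta_0(\eps-\beta_0)\le\eps^2/2$, and $W\le\frac{\eps^2}{2(1-\eps)}$.
\end{proof}

\section{Outer additivity}\label{sec:additivity}

\begin{restate}{thm:additivity}
The outer additive convex bodies are exactly the simplices.
\end{restate}

\begin{proof}
Simplices are outer additive by \eqref{eq:normals}. Conversely, let $K$ be outer additive, with $0$ in its interior. For a compact convex $L$, let $M(L)\subseteq V_K$ be the non-empty compact set of maximizers in Lemma~\ref{lem:duality}. If $v\in M(L_1+\dots+L_r)$, then
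\[
\sum_j\sum_ih_{L_j}(v_i)=\lambda_K(L_1+\dots+L_r)=\sum_j\lambda_K(L_j).
\]
Each inner sum is at most $\lambda_K(L_j)$, so $v\in M(L_j)$ for all $j$. By compactness, a single tuple $v$ lies in every $M(L)$.

Let $S:=\{x:\ip{v_i}x\le h_K(v_i)\ \forall i\}\supseteq K$. For $p\in S$, the body $L=\conv(K\cup\{p\})$ has $h_L(v_i)=h_K(v_i)$ for all $i$, so $\lambda_K(L)=1$. Thus $K\subseteq L\subseteq x+K$ for some $x$, which forces $x=0$ and $p\in K$. Hence $K=S$. A convex body that is an intersection of at most $n+1$ half-spaces is a simplex.
\end{proof}

\section{Depth complexity}\label{sec:depth}

\begin{restate}{thm:depth}
If $P\in\cP_{n,d}$ is not a point, then $m^*(P)\le2^d-1$, and $\rho_\Delta(P)\le2^d-1$ for every simplex $\Delta\subset\R^n$. Both bounds are attained when $2\le2^d\le n+1$.
\end{restate}

\begin{proof}
We show by induction on $d$ that every $P\in\cP_{n,d}$ satisfies $c-P\subseteq(2^d-1)P$ for some $c$. This gives both bounds, since $\lambda_{-\Delta}(P)=\lambda_\Delta(-P)$.

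The case $d=0$ is clear. The property is preserved by Minkowski sums, so let $P=\conv(K\cup L)$, where $a-K\subseteq mK$ and $b-L\subseteq mL$ with $m=2^{d-1}-1$. Then $b\in(m+1)L$, and so
\[
a+b-K\subseteq mK+(m+1)L\subseteq(2m+1)P.
\]
The same holds with $K$ and $L$ exchanged. By convexity, $a+b-P\subseteq(2^d-1)P$.

For sharpness, let $F$ be a face of $\Delta$ with $2^d$ vertices. Repeatedly halving its vertex set shows that $F\in\cP_{n,d}$. By \eqref{eq:bary}, $\lambda_\Delta(F)=1$ and $\lambda_{-\Delta}(F)=2^d-1$. The same formula, applied in the affine hull of $F$, gives $m^*(F)=2^d-1$.
\end{proof}

\end{document}
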